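\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exponentially accurate Hall plateaus with pinned vortices in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Moving $N$ vortices across a Bose-Einstein condensate in a channel changes the current along the channel. Byrnes and Dowling found the coefficient to be $Nh/2m$, provided that the density is constant along the flow. Vortices violate this assumption, and the known corrections decrease only as a power of the system size. We remove the assumption in two ways within Gross-Pitaevskii theory. First, we define an asymmetry parameter, computable from the density, for which the quantization is exact for any core size, trap, disorder and channel length. Second, we prove that the original parameter, a simple difference of atom numbers, gives exponentially accurate plateaus when stably pinned vortices are moved along a cylinder, despite the gapless phonons. The decay rate is explicit. For a small healing length the error bound approaches the form $e^{-4\pi d/L}$, where $L$ is the circumference and $d$ is the distance from the vortices over which the trap is flat. Weak disorder far from the vortices enters only at second order.
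\end{abstract}

\maketitle

\section{Introduction}

The quantum Hall effect (QHE) can serve as a standard because its corrections are extremely small. Topology supplies the integer \cite{laughlin}, and the finite-size corrections to it decrease exponentially with the sample size \cite{niu}. An analogue of the QHE that is intended for precision measurement needs both properties.

For Bose-Einstein condensates (BECs), Byrnes and Dowling \cite{bd} proposed an analogue that has the first property. They considered $N$ vortices in a long channel along $x$ and obtained, up to a drift term,
\begin{align}
J_x=G_{xy}A_y,\qquad G_{xy}=N\frac{h}{2m}.
\label{bd}
\end{align}
Here $J_x=\langle p_x\rangle/m$ is the total current, $m$ is the atomic mass, and $A_y$ measures the imbalance of atoms on the two sides of the vortices. The derivation takes the density to be independent of $x$. Their estimate of the error is proportional to the core area and vanishes on a flat background.

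Related results show where the difficulty lies. The transverse force on a vortex is known exactly in an infinite uniform superfluid \cite{tan}, but a finite sample behaves differently. The angular momentum of an off-axis vortex was obtained in Ref.~\cite{gg} by neglecting terms of second order in the healing length $\xi$. Toikka and Brand \cite{tb} calculated the momentum of a free vortex in a flat channel of width $W$. They found a relative correction of order $(\xi/W)^2\ln(W/\xi)$, which survives at infinite channel length. Guenther, Massignan and Fetter \cite{gmf} described a hydrodynamic Laughlin pump on a cylinder, for point vortices in an incompressible fluid. We know of no earlier result that gives better than power-law accuracy in Eq.~(\ref{bd}) for vortices with real cores.

In this paper we give two such results for the two-dimensional Gross-Pitaevskii (GP) equation. The first is an exact version of Eq.~(\ref{bd}) for an arbitrary density, in which the asymmetry is found by solving a linear problem on the density image. The second, our main result, keeps the simple observables of Ref.~\cite{bd} and changes the geometry. If the channel closes on itself and is wider than it is long, Eq.~(\ref{bd}) holds with an exponentially small error. Neither result uses an expansion in the core size.

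\section{Vortex displacement-current relation}

\subsection{Arbitrary density}
\label{sec:exact}

Consider a channel of period $L$ in the $x$ direction, with $\psi(x+L,y)=e^{i\vartheta}\psi(x,y)$ for a constant $\vartheta$. The atoms are confined in $y$ by hard walls or by a trap. Let $\psi=\sqrt\rho\,e^{iS}$ be a stationary GP solution in any real, locally bounded potential, with finite atom number and absolutely convergent energy. The total current is
\begin{align}
J_x=\frac{\hbar}{m}\int d\bm r\,\rho\,\hat{\bm x}\cdot\bm\nabla S .
\label{J}
\end{align}
We assume that $\psi$ has finitely many zeros inside the channel, at points $z_j=x_j+iy_j$, with winding numbers $q_j$. Let $\Theta$ be the average of the phase advances over one period along a line below all the zeros and a line above them.

The idea is to replace $\hat{\bm x}$ in Eq.~(\ref{J}) by a flow adapted to the density. Let $\mathcal U$ be the set of real periodic functions $u$, locally in $H^1$ away from the zeros, with $\int\rho|\bm\nabla u|^2<\infty$. By the Poincar\'e inequality on compact sets avoiding the zeros, their gradients form a closed subspace of $L^2(\rho\,d\bm r)$. The minimum
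\begin{align}
\mathcal N_s=\min_{u\in\mathcal U}\int d\bm r\,\rho\,|\hat{\bm x}+\bm\nabla u|^2
\label{Ns}
\end{align}
is therefore attained by a unique field $\bm e=\hat{\bm x}+\bm\nabla u_0$. It satisfies
\begin{align}
\int d\bm r\,\rho\,\bm e\cdot\bm\nabla u=0\qquad (u\in\mathcal U),
\label{orth1}
\end{align}
and hence $\int\rho e_x=\mathcal N_s$.

The physical flow has the same property,
\begin{align}
\int d\bm r\,\rho\,\bm\nabla S\cdot\bm\nabla u=0\qquad (u\in\mathcal U).
\label{orth2}
\end{align}
For bounded $u$, the variation $iu\psi$ has finite energy and obeys the boundary conditions, and testing the GP equation with it gives Eq.~(\ref{orth2}). For unbounded $u$ we truncate and use dominated convergence.

Now let $\theta_j=\arg\sin[\pi(z-z_j)/L]$, with $z=x+iy$. This angle winds once around $z_j$. It advances by $\pi$ along a line below $z_j$ and by $-\pi$ along a line above it. Also $\int\rho|\bm\nabla\theta_j|^2<\infty$, because $\psi$ is $C^1$ and vanishes at $z_j$. Comparing circulations, we have
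\begin{align}
S=\frac{\Theta x}{L}+\sum_jq_j\theta_j+u_1,\qquad u_1\in\mathcal U .
\label{split}
\end{align}
Equation (\ref{orth2}) with $u=u_0$ lets us replace $\hat{\bm x}$ by $\bm e$ in Eq.~(\ref{J}). We then insert Eq.~(\ref{split}), and Eq.~(\ref{orth1}) removes the unknown function $u_1$. The result is the exact relation
\begin{align}
J_x&=\frac{\hbar\Theta}{mL}\mathcal N_s+\frac{h}{2m}\sum_jq_jA_j,
\label{exact}\\
A_j&=\frac1\pi\int d\bm r\,\rho\,\bm e\cdot\bm\nabla\theta_j .
\label{Aj}
\end{align}

Both $\mathcal N_s$ and $A_j$ are determined by the density alone. Neither the potential nor the interaction strength needs to be known. For $N$ unit vortices, the coefficient of the mean asymmetry $N^{-1}\sum_jA_j$ is exactly $Nh/2m$. If $\rho$ is approximated by a function of $y$, then $\bm e=\hat{\bm x}$ and $A_j=\int dy\,\rho(y)\,\mathrm{sgn}(y_j-y)$, which gives back Eq.~(\ref{bd}).

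The relation is stable under relative errors in the density. Suppose that its right side is evaluated with a profile $\tilde\rho$ such that $|\tilde\rho-\rho|\le\epsilon\rho$, where $\epsilon<1$. The steps above give $\tilde J_x-J_x=(\hbar/m)\int(\tilde\rho-\rho)\tilde{\bm e}\cdot\bm\nabla S$. By the Cauchy-Schwarz inequality,
\begin{align}
|\tilde J_x-J_x|\le\epsilon\sqrt{\frac{2K\tilde{\mathcal N}_s}{(1-\epsilon)m}},
\end{align}
where $K=(\hbar^2/2m)\int\rho|\bm\nabla S|^2$ is the kinetic energy of the flow.

Two earlier ideas are combined in this derivation. The minimization (\ref{Ns}) is the one used by Leggett and Saslow for the superfluid fraction \cite{leggett,saslow}, and it has been applied to measured images \cite{rabec}. Pairing a vortex flow with a reference potential flow is the basis of the detailed Josephson relation of Huggins for fluids of constant density \cite{huggins,eyink}.

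\subsection{Wide channel configuration}
\label{sec:wide}

Equation (\ref{exact}) requires an image that resolves the cores. We now show that in a suitable geometry it is enough to count atoms.

Let the channel be a cylinder of circumference $L$, with hard walls a distance $W$ apart along its axis $y$. A rigid pattern of pinning beams centered at height $Y$ holds vortices of total charge $N\ge1$. The phase advances by $N\pi$ below the pattern and by $-N\pi$ above it, so that $\Theta=0$ and $\psi(x+L,y)=(-1)^N\psi(x,y)$. We use the asymmetry
\begin{align}
A_y=\frac{\mathcal N_{y<Y}-\mathcal N_{y>Y}}{L},
\label{Ay}
\end{align}
where $\mathcal N_{y<Y}$ and $\mathcal N_{y>Y}$ are the actual numbers of atoms on the two sides.

We measure lengths in units of $L$, energies in units of $\hbar^2/2mL^2$, and densities in units of the bulk density $n$. With $\xi=\hbar/\sqrt{2mgn}$ for interaction strength $g$, the stationary GP equation is
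\begin{align}
\big[-\nabla^2&+V(y)+U(x,y-Y)+w(x,y)\nonumber\\
&+\gamma(|\psi|^2-1)-k^2\big]\psi=0,
\label{gp}
\end{align}
where $\gamma=L^2/\xi^2$ and $k=\pi N$. Here $V$ is the trap, $U$ is the pinning potential, and $w$ is a bounded disorder potential. The chemical potential is $\gamma+k^2$. Without pins or disorder there are two vortex-free flows $f(y)e^{\pm ikx}$, where
\begin{align}
-f''+[V+\gamma(f^2-1)]f=0
\label{f}
\end{align}
and $f=0$ at the walls. We make three assumptions.

(i) \emph{The trap is flat near the pins.} $V$ is bounded and vanishes in the band $|y-Y|<d$, which lies at least $\xi$ from the walls. The BEC fills the channel: $f\ge f_0\min(1,t/\xi)$ for some $f_0>0$, where $t$ is the distance to the nearer wall.

(ii) \emph{The flow is subcritical.} With Dirichlet conditions, $-\partial_y^2+V+\gamma(3f^2-1)\ge\lambda$ for some $\lambda$ with
\begin{align}
4\pi^2(N^2-1)<\lambda\le2\gamma .
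\end{align}
In a wide empty box the lowest eigenvalue approaches $3\gamma/2$, so this asks that $L$ exceed about $5\xi\sqrt{N^2-1}$.

(iii) \emph{The pins hold the vortices.} We have $|U|\le\mathrm{const}\times e^{-2\pi|y|}$. On the infinite cylinder with $V=w=Y=0$, Eq.~(\ref{gp}) has a bounded solution $\Phi$ such that $\Phi e^{\mp ikx}$ tends uniformly to a constant of modulus one as $y\to\mp\infty$. This solution does not vanish on a whole circle $y=\mathrm{const}$. Its second variation of the energy is nonnegative for compactly supported perturbations. The only bounded solutions of the linearized static equation are the global phase rotations $ic\Phi$, with $c$ real.

Assumption (iii) says that the pinned state is stable and has no accidental zero mode. It does not otherwise restrict the size, shape or arrangement of the cores. An example for every $N$ is given in Sec.~\ref{sec:examples}.

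The accuracy is governed by the rate
\begin{align}
\kappa_*&=\min\left(\kappa_1,\sqrt{\gamma/2}\right),\nonumber\\
\kappa_1^2&=4\pi^2+\gamma-\sqrt{\gamma^2+16\pi^4N^2},
\label{rate}
\end{align}
which is positive by (ii). In Appendix \ref{app:proof} we prove the following statement, where $\|\cdot\|_2$ is the $L^2$ norm.

\emph{Assume (i)--(iii) and fix $0<\kappa<\kappa_*$. For all sufficiently large $d$ and small $\|w\|_2$, Eq.~(\ref{gp}) has a solution that is close to $f(y)\Phi(x,y-Y)$ up to a $y$-dependent phase. It is a strict local minimum of the energy at fixed chemical potential, up to a global phase, and it obeys}
\begin{align}
&\left|J_x-N\frac{h}{2m}A_y-J_0\right|\nonumber\\
&\quad\le C\frac{\hbar nL}{m}\left(e^{-2\kappa d}+\|e^{-\kappa|y-Y|}w\|_2+\|w\|_2^2\right).
\label{main}
\end{align}
\emph{The offset $J_0$ is determined by $\Phi$ and does not depend on $Y$, $W$, $V$ or $w$. It is zero if $\Phi(-x,-y)$ or $\Phi^*(x,-y)$ is a constant multiple of $\Phi(x,y)$. The constant $C$ and the thresholds on $d$ and $\|w\|_2$ depend only on $U$, $\Phi$, $\gamma$, $\kappa$, $\lambda$, $f_0$ and $\sup|V|$.}

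In a clean channel, two positions of the pins that both satisfy (i) therefore give $\Delta J_x=G_{xy}\Delta A_y$ with an exponentially small error. The trap need not be flat between the two bands. For a symmetric pinned state, Eq.~(\ref{bd}) holds to this accuracy with no offset. As $\xi/L\to0$ we have $\kappa_*\to2\pi$, so the limiting form of the exponential in physical units is $e^{-4\pi d/L}$.

\subsection{Connections to the Laughlin pump}

The mechanism behind Eq.~(\ref{main}) is that of Laughlin's pump \cite{laughlin}, whose superfluid form is discussed in Refs.~\cite{bd,gmf}. The pinned vortices form a boundary between two flows that are related by time reversal and so have equal densities. Moving the boundary transfers atoms from one flow to the other and changes the velocity of each by $Nh/mL$. The cores travel with the pins and contribute only the constant $J_0$.

This picture requires that the cores do not feel the walls. That is not automatic in a gapless fluid, and it fails in a long channel, where the images of a vortex produce a velocity of order $\hbar/mW$ at its core. On the cylinder, static disturbances that vary with $x$ decay along $y$ at rate at least $\kappa_1$. Density disturbances that are uniform in $x$ decay at rate $\sqrt{2\gamma}$. The only long-range disturbance is a uniform phase gradient along $y$. It would carry atoms through the walls, so it is absent in a stationary state. Particle conservation thus does for this static response what the gap does in the QHE.

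\section{Solvable examples}
\label{sec:examples}

To see that assumption (iii) can be met, we use the familiar device of choosing a wave function and solving for the potential. For points $z_1,\dots,z_N$ and $\nu>0$, let $p(z)=\prod_j\sin\pi(z-z_j)$ and
\begin{align}
\Phi&=\frac{p}{\sqrt{|p|^2+\nu^2}},\nonumber\\
U&=\frac{\gamma\nu^2}{|p|^2+\nu^2}+k^2-\frac{|p'|^2(|p|^2+4\nu^2)}{(|p|^2+\nu^2)^2}.
\label{example}
\end{align}
Using $\nabla^2=4|p'|^2\partial_p\partial_{p^*}$, one finds that the last term of $U$, with its sign, equals $\nabla^2\Phi/\Phi$. Hence $\Phi$ solves Eq.~(\ref{gp}) with $V=w=Y=0$. Since $|p'/p|=k+O(e^{-2\pi|y|})$, the potential has the required decay. For large $\gamma$ it consists of repulsive pins whose height is close to the chemical potential. Appendix \ref{app:example} checks the rest of (iii) for all sufficiently large $\gamma$.

The size of the corrections can be illustrated by a simpler model. The following calculation is only to leading order in the pin radius and is not used in the proofs. Take an incompressible fluid between walls at $y=\pm W/2$, with $\Theta=0$ and one vortex held by an impenetrable disc of radius $a$ at height $Y$. We return to physical units. The Fourier series of the Dirichlet Green function gives the velocity induced by the walls at the disc,
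\begin{align}
u_x=-\frac{h}{mL}\sum_{l\ge1}\frac{\sinh(4\pi lY/L)}{\sinh(2\pi lW/L)} .
\end{align}
On the rim of the disc, the phase is the polar angle plus $2mu_xx/\hbar$, up to a constant. If we continue this expression into the disc and fill the disc with fluid, Eq.~(\ref{bd}) holds exactly. Removing that fluid again gives $J_x=(h/2m)A_y-2\pi a^2nu_x$, with $A_y=2nY$. The relative error of the slope $dJ_x/dA_y$ at $Y=0$ is thus
\begin{align}
&\frac{8\pi^2a^2}{L^2}\sum_{l\ge1}\frac{l}{\sinh(2\pi lW/L)}\nonumber\\
&\qquad\simeq
\begin{cases}
\pi^2a^2/2W^2, & L\gg W,\\
16\pi^2(a/L)^2e^{-2\pi W/L}, & W\gg L .
\end{cases}
\end{align}
Since $d=W/2$ here, the second line has the limiting exponent of Eq.~(\ref{main}). Let $a$ be one twentieth of the shorter side. The error is then about $10^{-2}$ in a long channel, however long, and about $5\times10^{-12}$ for $W=4L$.

\section{Experimental realization}

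The geometry of Sec.~\ref{sec:wide} is a thin cylindrical shell of condensate \cite{ho,gmf}, closed by two repulsive light sheets. Vortices can be held and moved by blue-detuned beams \cite{samson}. For even $N$ the beams are at rest during the measurement. For odd $N$, the antiperiodic condition is realized in a frame that moves around the cylinder at speed $h/2mL$, and the potentials and the current refer to that frame. Two vortices on opposite sides of the cylinder are therefore the simplest choice.

For each $Y$, one measures the total current and the atom numbers on the two sides of the beams. The cores need not be resolved. Equation (\ref{main}) is stated at fixed chemical potential, but in a clean channel the total atom number is then independent of $Y$ up to a term of order $\sqrt We^{-\kappa d}$ (Appendix \ref{app:proof}). For symmetric pinned states $J_0=0$ at every density, so variations of the atom number between runs cause no offset. If the trap is curved at the vortices, or the disorder is strong, Eq.~(\ref{exact}) should be used instead.

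\section{Applications}

With $h$ fixed in the present SI, a measurement of $G_{xy}$ is a measurement of the atomic mass. It also supplies the ratio $h/m$ needed for the fine structure constant, as proposed in Ref.~\cite{bd}. Atom interferometers determine this ratio at the $10^{-10}$ level \cite{morel}. Suppressing a correction of order $(\xi/W)^2$ to that level would take a channel at least $10^5$ healing lengths wide. By Eq.~(\ref{main}), the width needed on a clean cylinder grows only as the logarithm of the inverse error.

This removes one systematic error, and we do not claim that the method is competitive with interferometry. Our results concern two-dimensional mean-field theory at zero temperature. They do not bound the effects of quantum and thermal fluctuations, the thickness of the shell, or counting noise.

\section{Summary and conclusions}

We have shown that the quantized current response of vortices does not depend on neglecting their cores. With the asymmetry (\ref{Aj}), the coefficient is exactly $h/2m$ per unit of vortex charge, for any stationary density. With the atom-number asymmetry (\ref{Ay}), stably pinned vortices on a wide clean cylinder give plateaus with exponentially small corrections, at a rate set by the static Bogoliubov spectrum. Whether exponential accuracy survives beyond mean-field theory remains open.

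\appendix

\section{Corrections to the quantization in a wide channel}
\label{app:proof}

Here we prove Eq.~(\ref{main}). We use a product ansatz of the type in Ref.~\cite{lm}, the IMS localization formula \cite{cfks}, and exponential weights \cite{agmon}. The phase mode is absorbed into an auxiliary gauge field, as in the Anderson-Higgs mechanism.

Set $Y=0$ and $s=-\mathrm{sgn}\,y$. Let $I$ be the interval between the walls, and let $I'$ be $I$ with a segment of length $\xi$ removed at each end. Positive constants $c,C$ depend only on the quantities listed after Eq.~(\ref{main}).

By elliptic regularity, $\Phi$ approaches its limiting plane waves in $C^1$. The transverse current $\im\int\Phi^*\partial_y\Phi\,dx$ is independent of $y$, and is therefore zero. By (iii), $\sigma(y)=\int|\Phi|^2dx\ge c$.

\subsection{Removing the phase mode}

Let $\psi_0=f\Phi$. We look for a solution
\begin{align}
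\Psi=e^{i\theta(y)}(\psi_0+\eta),
\end{align}
where $\eta$ obeys the boundary conditions and $b=\theta'$ vanishes outside $I'$. For $v=(\eta,b)$ define
\begin{align}
[v]^2(y)&=b^2+\int(|\eta|^2+|\bm\nabla\eta|^2)dx,\nonumber\\
\|v\|^2&=\int[v]^2dy,\qquad \ell(y)=\im\int\Phi^*\eta\,dx .
\end{align}
With $\psi=\psi_0+\eta$ and $\mathcal V=V+U+w-k^2-\gamma$, consider
\begin{align}
\mathcal F(v)=&\int\Big[|\partial_x\psi|^2+|(\partial_y+ib)\psi|^2+\mathcal V|\psi|^2\nonumber\\
&\quad+\frac\gamma2|\psi|^4\Big]d\bm r+P(\ell),\nonumber\\
P(\ell)=&\int_{I'}(\ell'^2+2\gamma\ell^2)dy .
\end{align}
The first integral is the energy of $\Psi$ at fixed chemical potential. The term $P$ fixes the division of the phase between $\theta$ and $\eta$.

Since $\psi_0$ has no transverse current, there is no term linear in $b$, and
\begin{align}
\mathcal F(v)=\mathcal F(0)+2\langle R,\eta\rangle+Q(v)+\mathcal F_{3,4}(v).
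\label{expand}
\end{align}
Here $\langle R,\eta\rangle=\re\int R^*\eta\,d\bm r$. The equations for $f$ and $\Phi$ give
\begin{align}
R=-2f'\partial_y\Phi+\big[\gamma(f^2-1)(|\Phi|^2-1)+w\big]f\Phi .
\label{R}
\end{align}
The quadratic part is
\begin{align}
Q(v)=&\int\Big[|\partial_x\eta|^2+|\partial_y\eta+ib\psi_0|^2\nonumber\\
&+2b\,\im(\eta^*\partial_y\psi_0)+(\mathcal V+\gamma|\psi_0|^2)|\eta|^2\nonumber\\
&+2\gamma(\re\psi_0^*\eta)^2\Big]d\bm r+P(\ell),
\label{Q}
\end{align}
and we write $Q(v,\tilde v)$ for its symmetric bilinear form. The remainder $\mathcal F_{3,4}$ has terms of the types $b\eta\partial_y\eta$, $b^2\eta$, $b^2\eta^2$, $\eta^3$ and $\eta^4$. These are bounded multilinear forms, uniformly in $W$, because
\begin{align}
\sup_y\int|\eta|^2dx\le\|v\|^2,\qquad\|\eta\|_{L^4}\le C\|v\| .
\label{sob}
\end{align}
For the same reason, $w$ changes $Q$ by at most $C\|w\|_2\|v\|^2$.

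We use three comparison forms, all with $w=0$. The form $Q_\pm$ is $Q$ with $U=0$ and $\Phi$ replaced by its limiting plane wave, proportional to $e^{\pm ikx}$. The form $Q_\Phi$ is $Q$ with $V=0$, $f=1$ and $I=I'=\mathbb R$. Making both replacements gives $Q_\infty$.

Each of these forms obeys
\begin{align}
Q(v)\ge c\|v\|^2-C\|\eta\|_2^2 .
\label{garding}
\end{align}
Indeed, on $I'$ we have
\begin{align*}
f\sigma b=\im\!\int\!\big[\Phi^*(\partial_y\eta+ib\psi_0)+\eta\,\partial_y\Phi^*\big]dx-\ell' .
\end{align*}
So the squares in Eq.~(\ref{Q}), together with $\|\eta\|_2^2$, control $b$ and then $\partial_y\eta$. The other terms are bounded by $C\|\eta\|_2\|v\|$. Also, for a real Lipschitz function $\omega(y)$, direct expansion gives
\begin{align}
Q(\omega v)=Q(v,\omega^2v)+\|\omega'\eta\|_2^2+\int_{I'}\omega'^2\ell^2dy .
\label{ims}
\end{align}

\subsection{Vortex-free regions}

In $Q_\pm$, write $\eta$ as the plane wave times $\alpha+i\beta$, with $\alpha,\beta$ real. Then $\ell=\int\beta\,dx$. Using Eq.~(\ref{f}) and (ii),
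\begin{align}
Q_\pm\ge&\int\Big[\lambda\alpha^2+(\partial_x\alpha)^2+(\partial_x\beta)^2\pm4k\alpha\partial_x\beta\nonumber\\
&\quad+f^2\big(\partial_y(\beta/f)+b\big)^2\Big]d\bm r+P(\ell).
\label{Qpm}
\end{align}
On the Fourier mode $e^{2\pi ilx}$, the first four terms form a $2\times2$ matrix with lowest eigenvalue
\begin{align}
\Lambda_l=4\pi^2l^2+\frac\lambda2-\sqrt{\frac{\lambda^2}{4}+16\pi^4N^2l^2}.
\end{align}
This is a convex function of $l^2$ that vanishes at $l=0$, and $\Lambda_1>0$ by (ii). Hence $\Lambda_l\ge\Lambda_1$ for all $l\ne0$.

For the mode $l=0$, the term $\lambda\alpha^2$ controls $\alpha$, and $P$ controls $\ell$ on $I'$, including its endpoint values. On an end segment we have $b=0$ and $ct\le f\le Ct$. There $r=\ell/f$ satisfies
\begin{align*}
|r(t)-r(\xi)|^2\le\frac1t\int_t^\xi\tau^2r'(\tau)^2d\tau ,
\end{align*}
so the second line of Eq.~(\ref{Qpm}) controls $\int\ell^2$ on that segment too. Thus $Q_\pm\ge c\|\eta\|_2^2$, and with Eq.~(\ref{garding}) we obtain
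\begin{align}
Q_\pm(v)\ge c\|v\|^2 .
\label{coerpm}
\end{align}

For $Q_\infty$ we may take $\lambda=2\gamma$, which gives $\Lambda_1=\kappa_1^2$. The mode $l=0$ contributes at least $2\gamma$ times its squared norm, and $2\kappa_*^2\le2\gamma$. It follows that $Q_\infty\ge\kappa_*^2(\|\eta\|_2^2+\|\ell\|_2^2)$. Using Eq.~(\ref{garding}) again,
\begin{align}
Q_\infty(v)-\kappa^2(\|\eta\|_2^2+\|\ell\|_2^2)\ge c\|v\|^2 .
\label{coerinf}
\end{align}

This yields a \emph{decay estimate}. Suppose that $v$ has uniformly bounded norm on bands of unit width. Suppose also that, for all large $T$ and all $\tilde v$ compactly supported in $|y|\ge T$,
\begin{align}
|Q_\infty(v,\tilde v)|\le\int(\epsilon_T[v]+F)[\tilde v]\,dy,
\label{hyp}
\end{align}
where $\epsilon_T\to0$ and $e^{\kappa|y|}F\in L^2$. Then $e^{\kappa|y|}[v]\in L^2$.

To prove this, let $\omega$ be $\exp[\kappa\min(|y|,2T'-|y|)]$ times a fixed cutoff that rises from $0$ to $1$ on $T<|y|<T+1$. Since $\omega$ decays exponentially, $\tilde v=\omega^2v$ is admissible by approximation. Equations (\ref{ims}), (\ref{coerinf}) and (\ref{hyp}) give
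\begin{align*}
c\|\omega v\|^2\le C\epsilon_T\|\omega v\|^2+C\|e^{\kappa|y|}F\|_2\|\omega v\|+C_T .
\end{align*}
We fix $T$ so that $C\epsilon_T<c/2$ and let $T'\to\infty$.

We apply this first to $\Phi$ itself. For large $|y|$, write $\Phi=e^{i\theta}(e^{iksx}+\eta)$ with $\theta=\arg\int e^{-iksx}\Phi\,dx$. Then $\ell=0$ relative to the plane wave, and $\eta$, $\bm\nabla\eta$ and $b=\theta'$ tend uniformly to zero. The energy is stationary in $\eta$ by the GP equation, and in $b$ because the transverse current vanishes. This gives Eq.~(\ref{hyp}), with the nonlinear terms in $\epsilon_T[v]$ and with $F=C\sup_x|U|$. As $\kappa<2\pi$, we conclude that
\begin{align}
e^{\kappa|y|}\big(|\partial_y\Phi|+\big||\Phi|^2-1\big|+|G|\big)\in L^2,
\label{decay}
\end{align}
where $G=(-i\partial_x-ks)\Phi$.

\subsection{The pinned region}

We next show that
\begin{align}
Q_\Phi(v)\ge c\|v\|^2 .
\label{coerphi}
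\end{align}
Take a partition $\omega_0^2+\omega_+^2+\omega_-^2=1$, with $\omega_0$ supported in $|y|<T$, $\omega_\pm$ supported in $\mp y>T/2$, and derivatives of order $1/T$. Summing Eq.~(\ref{ims}) gives, for any of our forms,
\begin{align}
Q(v)\ge\sum_jQ(\omega_jv)-CT^{-2}\|v\|^2 ,
\label{part}
\end{align}
while $\sum_j\|\omega_jv\|^2\ge\|v\|^2$. For large $T$, the form $Q_\Phi$ is close to $Q_\infty$ on the outer pieces. Using Eq.~(\ref{garding}) on the central piece,
\begin{align}
Q_\Phi(v)\ge c\|v\|^2-C\int_{|y|<T}|\eta|^2d\bm r .
\label{compact}
\end{align}

The form $Q_\Phi-P$ is the ordinary second variation of the energy, evaluated on $\eta+i\theta\Phi$ with $\theta'=b$. By (iii) it is nonnegative when $\eta$ and $\theta$ have compact support. Such pairs are dense, because compactly supported functions $b$ of zero mean are dense in $L^2(\mathbb R)$. So $Q_\Phi-P\ge0$.

If Eq.~(\ref{coerphi}) failed, there would be unit vectors $v_j$ with $Q_\Phi(v_j)\to0$. By Eq.~(\ref{compact}) and Rellich's theorem, a subsequence has a nonzero weak limit $v$. Lower semicontinuity gives $Q_\Phi(v)=0$. Hence $\ell=0$, and $v$ lies in the kernels of both $Q_\Phi$ and $Q_\Phi-P$. The decay estimate with $F=0$ shows that $b$ is integrable. Then $\eta+i\theta\Phi$ solves the linearized equation and is bounded, by elliptic regularity. By (iii) it equals $ic_0\Phi$ for a real constant $c_0$. The condition $\ell=0$ now reads $(c_0-\theta)\sigma=0$, so $v=0$. This contradiction proves Eq.~(\ref{coerphi}).

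\subsection{The stationary state}

For $|y|<d$, Eq.~(\ref{f}) reads $(f-1)''=\gamma f(f+1)(f-1)$. The coefficient $\gamma f(f+1)$ is at least $\gamma f_0$, so by the maximum principle $f-1$ decays exponentially away from the ends of the band. The coefficient therefore exceeds $4\kappa^2$ except within a fixed distance of the ends, since $4\kappa^2<2\gamma$. Applying the maximum principle again, and bounding $f'$ by $f-1$ and $f''$, we get
\begin{align}
|f-1|+|f'|\le C\min\big(1,e^{-2\kappa(d-|y|)}\big).
\label{fdecay}
\end{align}
Put $\varepsilon=e^{-\kappa d}+\|w\|_2$. Equations (\ref{R}), (\ref{decay}) and (\ref{fdecay}) imply
\begin{align}
\|R\|_2&\le C\varepsilon,\nonumber\\
\|e^{-\kappa|y|}R\|_2&\le C\big(e^{-2\kappa d}+\|e^{-\kappa|y|}w\|_2\big).
\label{Rbound}
\end{align}

Now use Eq.~(\ref{part}) with $T=d/2$. As $\varepsilon\to0$, the form $Q$ approaches $Q_\Phi$ on the central piece and $Q_\pm$ on the outer pieces. Equations (\ref{coerpm}) and (\ref{coerphi}) then give $Q(v)\ge c\|v\|^2$ for small $\varepsilon$, uniformly in $W$. By Eq.~(\ref{expand}), $\mathcal F$ is uniformly convex on a ball of fixed radius. For small $\varepsilon$ it has a unique critical point $v$ in that ball, which is a minimum and satisfies
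\begin{align}
\|v\|\le C\varepsilon,\qquad Q(v,\tilde v)=-\langle R,\tilde\eta\rangle+O(\varepsilon^2\|\tilde v\|)
\label{sol}
\end{align}
for every $\tilde v=(\tilde\eta,\tilde b)$.

It remains to remove $P$. For real $\tau(y)$ that is constant on each end segment, the variation $\delta\psi=-i\tau\psi$, $\delta b=\tau'$ leaves $\mathcal F-P$ unchanged. It changes $\ell$ by $-\tau M$, where $M=\re\int\Phi^*\psi\,dx\ge c$ on $I'$ by Eq.~(\ref{sob}). Choosing $\tau=\ell/M$ on $I'$ gives $P(\ell)=0$. Thus $\ell=0$, and $\Psi$ solves Eq.~(\ref{gp}).

Any wave function $\tilde\Psi$ near $\Psi$ in $H^1$ can also be written with $\ell=0$, by taking $\theta=\arg\int\Phi^*\tilde\Psi\,dx$ on $I'$. Its energy is then a value of $\mathcal F$. So $\Psi$ is a strict local minimum up to a global phase.

\subsection{The current}

In units of $\hbar nL/m$, the difference $J_x-(Nh/2m)A_y$ is
\begin{align}
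D[\Psi]=\langle\Psi,(-i\partial_x-ks)\Psi\rangle ,
\end{align}
and we define $J_0=(\hbar nL/m)D[\Phi]$. Under either symmetry stated after Eq.~(\ref{main}), the integrand of $D[\Phi]$ is odd, so $J_0=0$. The phase $\theta(y)$ drops out of $D$, which gives
\begin{align}
D[\Psi]=D[f\Phi]+2\langle fG,\eta\rangle+O(\varepsilon^2).
\label{Dexp}
\end{align}

For the first term, expand $\Phi=e^{iksx}\sum_lc_l(y)e^{2\pi ilx}$. Then
\begin{align*}
\Big|\int\Phi^*G\,dx\Big|=\Big|\sum_l2\pi l|c_l|^2\Big|\le\frac1{2\pi}\int|G|^2dx .
\end{align*}
Extending $f$ by zero and using Eqs.~(\ref{decay}) and (\ref{fdecay}),
\begin{align}
|D[f\Phi]-D[\Phi]|\le\int|f^2-1||G|^2d\bm r\le Ce^{-2\kappa d}.
\label{first}
\end{align}

For the second term, let $\zeta$ solve $Q_\Phi(\zeta,\tilde v)=\langle G,\tilde\eta\rangle$ for all $\tilde v$ on the infinite cylinder. It exists by Eq.~(\ref{coerphi}), and the decay estimate gives $e^{\kappa|y|}[\zeta]\in L^2$. Let $\omega$ be a cutoff equal to $1$ for $|y|<d-1$ and to $0$ for $|y|>d$, and extend $v$ by zero. Both $\|(f-1)G\|_2$ and $\|(1-\omega)\zeta\|$ are $O(e^{-\kappa d})$. On the support of $\omega$, the coefficients of $Q$ and $Q_\Phi$ differ by $w$ and by terms bounded by Eq.~(\ref{fdecay}). Since $\|v\|\le C\varepsilon$, we obtain
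\begin{align}
\langle fG,\eta\rangle&=Q_\Phi(\zeta,v)+O(\varepsilon^2)\nonumber\\
&=Q(\omega\zeta,v)+O(\varepsilon^2).
\end{align}
Equation (\ref{sol}) with $\tilde v=\omega\zeta$ now gives
\begin{align}
|\langle fG,\eta\rangle|\le C\|e^{-\kappa|y|}R\|_2+C\varepsilon^2 .
\label{second}
\end{align}
Equations (\ref{Dexp}), (\ref{first}), (\ref{second}) and (\ref{Rbound}) prove Eq.~(\ref{main}).

Finally, for $w=0$ the same bounds and the Cauchy-Schwarz inequality give
\begin{align*}
\int|\Psi|^2d\bm r=\int f^2dy+\int(|\Phi|^2-1)d\bm r+O(\sqrt We^{-\kappa d}).
\end{align*}
The two integrals on the right do not depend on the position of the pins.

\section{Stability of the example}
\label{app:example}

For the state (\ref{example}), both $\Phi$ and $U+\gamma(|\Phi|^2-1)$ are independent of $\gamma$. Fix $\gamma_0>2\pi^2(N^2-1)$. Then
\begin{align*}
Q_\Phi^{\gamma}=Q_\Phi^{\gamma_0}+2(\gamma-\gamma_0)\big(\|\re\Phi^*\eta\|_2^2+\|\ell\|_2^2\big).
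\end{align*}
The form $Q_\Phi^{\gamma_0}$ obeys Eq.~(\ref{compact}), whose proof did not use stability. In particular it is weakly lower semicontinuous.

Suppose that Eq.~(\ref{coerphi}) fails along a sequence $\gamma_j\to\infty$, so that there are unit vectors with $Q_\Phi^{\gamma_j}(v_j)\le1/j$. By Eq.~(\ref{compact}), a subsequence has a nonzero weak limit $v$. This limit has $Q_\Phi^{\gamma_0}(v)\le0$, $\re\Phi^*\eta=0$ and $\ell=0$. Thus $\eta=i\beta\Phi$ with $\beta$ real, and
\begin{align}
Q_\Phi^{\gamma_0}(v)\ge\int|\Phi|^2|\bm\nabla\beta+b\hat{\bm y}|^2d\bm r .
\end{align}
To see this, first let $\beta$ be compactly supported away from the zeros. Expanding the energy under a pure change of phase shows that $Q_\Phi^{\gamma_0}-P$ equals the right side. A general $\eta$ of this form is approximated in $H^1$ by truncating $|\eta|$ and cutting off at infinity and, logarithmically, at the zeros. Fatou's lemma then gives the inequality.

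It follows that $\beta$ depends only on $y$ and that $b=-\beta'$. Then $\ell=\beta\sigma=0$ forces $v=0$, a contradiction. So Eq.~(\ref{coerphi}) holds for all large $\gamma$.

This implies the stability conditions in (iii). For a compactly supported perturbation $\chi$, put $\theta=\sigma^{-1}\im\int\Phi^*\chi\,dx$ and $v=(\chi-i\theta\Phi,\theta')$. Then $\ell=0$, and the second variation on $\chi$ equals $Q_\Phi(v)\ge c\|v\|^2$. If $\chi$ is instead a bounded zero mode, apply this to $\omega\chi$, where $\omega$ falls linearly from $1$ to $0$ on $T<|y|<2T$. The second variation is $\|\omega'\chi\|_2^2=O(1/T)$. Letting $T\to\infty$ gives $\chi=i\theta\Phi$ with $\theta$ constant.

\end{document}
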